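\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PHI}{\boldsymbol{\Phi}}
\newcommand{\V}{\mathcal{V}_{n,k}}
\newcommand{\supp}{\operatorname{supp}}

\title[Fourier support on Parsell--Vinogradov manifolds]
{A short proof of $L^p$ uniqueness for functions with Fourier support on
Parsell--Vinogradov manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_c(n,k)=n+\binom{n+k}{n+1}$. Bi and Sun showed that an $L^p$ function
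whose Fourier transform lives on the Parsell--Vinogradov manifold of dimension
$n$ and degree $k$ must vanish when $1\le p<p_c(n,k)$. We give a short
elementary proof, which also covers $p=p_c(n,k)$. It consists of a reproducing
formula built from one fixed cutoff, an exact change of variables in the
coefficients of a polynomial, and H\"older's inequality. No intersection
estimates, orthogonality or interpolation are needed.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero function with a thin spectrum cannot decay very fast. To quantify
this, one fixes a closed set $S\subset\R^N$ and asks for which $p$
\begin{equation}\label{S}
f\in L^p(\R^N),\quad \supp\widehat f\subset S
\qquad\Longrightarrow\qquad f\equiv0 .
\end{equation}

For a smooth submanifold of dimension $s$, Agranovsky and Narayanan \cite{AN}
obtained \eqref{S} for $1\le p\le 2N/s$, and Senthil Raani \cite{SR} gave a
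version for fractal sets. In high codimension more is true. The model case is
the moment curve in $\R^k$, where Guo, Iosevich, Zhang and Zorin-Kranich
\cite{GIZZ} reached $p<1+k(k+1)/2$, and Duan, Pham and Ryou \cite{DPR} added the
endpoint. Bi and Sun \cite{BS} then treated Parsell--Vinogradov manifolds of
every dimension. Their theorem is the subject of this note.

\subsection{Statement of the main result}

Let $n\ge1$ and $k\ge2$, and put
\[
N=\binom{n+k}{k}-1,\qquad A=\binom{n+k}{n+1},\qquad p_c(n,k)=n+A .
\]
The Parsell--Vinogradov manifold is
\[
\V=\PHI([0,1]^n)\subset\R^N,\qquad
\text{where}\quad \PHI(x)=(x^\alpha)_{1\le|\alpha|\le k}.
\]

\begin{theorem}\label{main}
Let $n\ge1$, $k\ge2$ and $1\le p\le p_c(n,k)$. The only $f\in L^p(\R^N)$ with
$\supp\widehat f\subset\V$ is $f\equiv0$.
\end{theorem}

For $n\ge2$ and $p<p_c(n,k)$ this is \cite[Theorem 1.1]{BS}, and for $n=1$ it is
contained in \cite{AN,GIZZ,DPR}. Two later papers overlap with it. The theorem
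of Cao and Pham on manifolds of finite type \cite[Theorem 1.5]{CP} gives the
range $p\le1+A$ on $\V$. Deodhar's criterion for quadratic manifolds
\cite[Theorem 1.4]{De} covers $k=2$, endpoint included. For $n\ge2$ and $k\ge3$
the endpoint appears to be new.

The proof in \cite{BS} follows the scheme of \cite{GIZZ}. One covers $\V$ by
boxes lying over thin parallel slabs of $[0,1]^n$, forms a partition of unity,
and averages over the direction of the slabs. The kernel of the resulting
multiplier is estimated by interpolating between $L^1$ and $L^2$. The main work
is the $L^2$ bound. It requires the volume of the intersection of two boxes,
obtained from the Brunn--Minkowski inequality and a minor of the frame matrix,
and a count of the intersecting pairs.

We keep the slabs and the average over directions. Both are taken from
\cite{BS}, where the use of many directions is credited to
\cite[Section 6]{BGZZ}. The difference is that we measure overlap in physical
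space rather than in frequency space. A point of physical space is a polynomial
$P$ on $\R^n$, and the slabs correspond to the substitutions
\[
x_n\longmapsto \lambda x_n+b_1x_1+\dots+b_{n-1}x_{n-1}+b_n,\qquad b\in\R^n .
\]
Up to scaling, such a substitution translates the $n$ coefficients of $P$ that
accompany $x_n^{k-1}$ by a multiple of $b$. The total overlap can therefore be
computed \emph{exactly}, by a linear change of variables
(Proposition~\ref{vol}). This one identity replaces the volume estimates, the
counting and the interpolation.

The effect of a shift on the subleading coefficient is the classical
Tschirnhaus reduction. In one variable it is what separates the regions of
coefficient space in the divergence proof of Arkhipov, Karatsuba and Chubarikov
\cite{AKC}. Cutoffs that sum to one in the parameter variables are also used in
\cite{CP}.

\subsection{Fourier extension and Tarry's problem}

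Write $e(t)=e^{2\pi it}$, and for $h\in L^1([0,1]^n)$ let
\[
Eh(y)=\int_{[0,1]^n}h(x)\,e(y\cdot\PHI(x))\,dx,\qquad y\in\R^N .
\]
The convergence exponent $p^{\mathrm{Tar}}_{n,k}$ of Tarry's problem, first
studied by Hua \cite{Hua}, is the infimum of those $p$ for which $E1\in L^p$.
The Fourier transform of $Eh$ is the image of $h\,dx$ under $\PHI$, so
Theorem~\ref{main} has the following consequence.

\begin{corollary}
If $h\ne0$, then $Eh\notin L^p(\R^N)$ for $1\le p\le p_c(n,k)$. In particular
$p^{\mathrm{Tar}}_{n,k}\ge p_c(n,k)$.
\end{corollary}

The last inequality is due to Bi and Sun \cite{BS}; the earlier bound of Ikromov
\cite{Ik} was $1+A$. Equality is known for $n=1$ \cite{AKC}, for $k=2$
\cite{Mo}, and for $n=2$ \cite{BGZZ}. In these cases $E1$ is a counterexample to
\eqref{S} for every $p>p_c(n,k)$, so the range in Theorem~\ref{main} is exact.
We do not address sharpness for $n,k\ge3$. None of the results quoted above is
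used in the proof.

\section{Construction of the Fourier cutoff}

We normalize $\widehat f(\xi)=\int f(y)e(-y\cdot\xi)\,dy$. If $\widehat f$ has
compact support, we identify $f$ with the smooth function
$y\mapsto\langle\widehat f,e(y\cdot\xi)\rangle$, where the pairing is in $\xi$.
This pairing depends only on the values of the test function near
$\supp\widehat f$, and it commutes with integrals that converge in
$C^\infty(\R^N)$.

For $x\in\R^n$ write $x=(x',x_n)$; primed variables are absent when $n=1$. Order
the coordinates of $\R^N$ so that $\PHI(x)$ begins with $x_1,\dots,x_n$, and for
$\xi\in\R^N$ put $\xi'=(\xi_1,\dots,\xi_{n-1})$. The map
\[
y\longmapsto P_y,\qquad P_y(x)=y\cdot\PHI(x),
\]
identifies $\R^N$ with the real polynomials of degree at most $k$ that vanish at
the origin.

\begin{definition}
For $\lambda\ge1$ and $b\in\R^n$, let
\[
g(x)=(x',\ \lambda x_n+b'\cdot x'+b_n).
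\]
Define a linear map $T=T_{\lambda,b}$ and an affine map $G=G_{\lambda,b}$ of
$\R^N$ by
\[
P_{Ty}=P_y\circ g-P_y(g(0)),\qquad G\xi=T^{\mathsf t}\xi+\PHI(g(0)).
\]
\end{definition}

For all $y$ we have $y\cdot G\PHI(x)=P_{Ty}(x)+P_y(g(0))=y\cdot\PHI(g(x))$. This
gives the first of the identities
\begin{equation}\label{G}
G\PHI(x)=\PHI(g(x)),\qquad (G\xi)_n=\lambda\xi_n+b'\cdot\xi'+b_n .
\end{equation}
The second holds because $T$ sends the polynomial $x_n$ to
$\lambda x_n+b'\cdot x'$.

Fix $\psi\in C_0^\infty((-1,1))$ with $\int\psi=1$, and fix
$\chi\in C_0^\infty(\R^N)$ equal to $1$ near $\PHI([-1,1]^n)$. Set
\[
\eta(\xi)=\psi(\xi_n)\chi(\xi),\qquad K=\widehat\eta .
\]
Then $K$ is a Schwartz function depending on neither $\lambda$ nor $b$. Finally,
let
\[
B_\lambda=[0,\lambda]^{n-1}\times I_\lambda,\qquad
I_\lambda=[-(n+1)\lambda,(n+1)\lambda].
\]

\begin{lemma}\label{rep}
If $f\in L^\infty(\R^N)$ and $\supp\widehat f\subset\V$, then for every
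$\lambda\ge1$
\[
\lambda^{n-1}|f(0)|\le\int_{B_\lambda}\int_{\R^N}
|f(T_{\lambda,b}\,y)|\,|K(y)|\,dy\,db .
\]
\end{lemma}

\begin{proof}
The functions $\eta(\xi)$ and $\psi(\xi_n)$ agree near every point $\PHI(z)$
with $z\in[0,1]^{n-1}\times\R$. Indeed, if $|z_n|\le1$ then $\chi=1$ near that
point, and otherwise both functions vanish near it. By \eqref{G}, $G$ maps $\V$
into the set of such points. Hence, for each fixed $b$,
\[
\eta(G\xi)=\psi(\lambda\xi_n+b'\cdot\xi'+b_n)\qquad\text{for $\xi$ near $\V$}.
\]
On the other hand, Fourier inversion gives
\[
\eta(G\xi)=\int_{\R^N}K(y)\,e\big(P_y(g(0))\big)\,e(Ty\cdot\xi)\,dy,
\]
and the integral converges in $C^\infty$ because $K$ is Schwartz. Pairing with
$\widehat f$, we obtain
\begin{equation}\label{slab}
\big\langle\widehat f,\ \psi(\lambda\xi_n+b'\cdot\xi'+b_n)\big\rangle
=\int_{\R^N}K(y)\,e\big(P_y(g(0))\big)\,f(T_{\lambda,b}\,y)\,dy .
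\end{equation}

Let $b'\in[0,\lambda]^{n-1}$. On $\V$ we have
$0\le\lambda\xi_n+b'\cdot\xi'\le n\lambda$, so
\[
\int_{I_\lambda}\psi(\lambda\xi_n+b'\cdot\xi'+b_n)\,db_n=1
\qquad\text{for $\xi$ near $\V$}.
\]
The left side of \eqref{slab} therefore integrates over $b_n\in I_\lambda$ to
$\langle\widehat f,1\rangle=f(0)$, and over $b\in B_\lambda$ to
$\lambda^{n-1}f(0)$. Now take absolute values on the right side.
\end{proof}

\section{A volume identity}

Define $a(y)\in\R$ and $c(y)\in\R^n$ by expanding $P_y$ in powers of $x_n$:
\[
P_y(x)=a\,x_n^k+(c'\cdot x'+c_n)\,x_n^{k-1}
+(\text{terms of degree at most $k-2$ in $x_n$}).
\]
As $k\ge2$, these are $n+1$ of the coordinates of $y$; none of them is the
constant term. Replacing $x_n$ by $\lambda x_n+b'\cdot x'+b_n$ and reading off
the top two powers of $x_n$ gives
\begin{equation}\label{ac}
a(Ty)=\lambda^ka(y),\qquad c(Ty)=\lambda^{k-1}\big(c(y)+k\,a(y)\,b\big).
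\end{equation}
We shall use the weight
\[
w(y)=\frac{|a(y)|^n\,\min\{1,|a(y)|\}}{(1+|c(y)|)^{n+1}} .
\]

\begin{proposition}\label{vol}
Let $C_0=k^{-n}\int_{\R^n}(1+|v|)^{-n-1}\,dv$. For every Borel function $F\ge0$
on $\R^N$ and every $\lambda\ge1$,
\[
\int_{\R^n}\int_{\R^N}F(T_{\lambda,b}\,y)\,w(y)\,dy\,db
=C_0\,\lambda^{-A}\int_{\R^N}F(z)\min\{1,\lambda^{-k}|a(z)|\}\,dz .
\]
\end{proposition}

\begin{proof}
The map $T$ sends $x^\alpha$ to $\lambda^{\alpha_n}x^\alpha$ plus monomials of
lower degree in $x_n$. It is thus triangular when the monomials are sorted by
$\alpha_n$. Moreover
\[
\sum_{|\alpha|\le k}\alpha_n
=\sum_{j=1}^k\#\{\alpha:|\alpha|\le k,\ \alpha_n\ge j\}
=\sum_{j=1}^k\binom{n+k-j}{n}=A,
\]
so $\det T=\lambda^A$. By the substitution $z=Ty$ and Tonelli's theorem, the
left side equals
\[
\lambda^{-A}\int_{\R^N}F(z)
\Big(\int_{\R^n}w(T_{\lambda,b}^{-1}z)\,db\Big)\,dz .
\]
Fix $z$ with $s:=\lambda^{-k}a(z)\neq0$; this excludes only a null set. By
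\eqref{ac}, the point $y=T_{\lambda,b}^{-1}z$ has $a(y)=s$ and
$c(y)=\lambda^{1-k}c(z)-ksb$. So the inner integral is
\[
\min\{1,|s|\}\int_{\R^n}\frac{|s|^n\,db}{(1+|\lambda^{1-k}c(z)-ksb|)^{n+1}}
=C_0\min\{1,|s|\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\chi=1$ near $\V$, we have $f=f*\check\chi$. Hence $f$ is bounded, and so
it lies in $L^{p_c(n,k)}$. We may therefore assume that $p=n+A$. Translating $f$
preserves the hypotheses, so it is enough to show that $f(0)=0$.

Let $p'=p/(p-1)$ and $\sigma=(n+1)/(p-1)$. Since $A\ge n+2$, we have $\sigma<1$.
Now
\[
w^{-1/(p-1)}\le(1+|a|^{-\sigma})(1+|c|)^{\sigma},
\]
the function $|a|^{-\sigma}$ is integrable near $a=0$, and $K$ is Schwartz.
Therefore
\[
M:=\int_{\R^N}|K(y)|^{p'}\,w(y)^{-1/(p-1)}\,dy<\infty .
\]

In Lemma~\ref{rep}, write the integrand as
$|f(T_{\lambda,b}\,y)|w^{1/p}\cdot|K|w^{-1/p}$ and apply H\"older's inequality
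on $B_\lambda\times\R^N$. Then use $|B_\lambda|=(2n+2)\lambda^n$ and
Proposition~\ref{vol} with $F=|f|^p$. This gives
\begin{align*}
\lambda^{(n-1)p}|f(0)|^p
&\le\big(M|B_\lambda|\big)^{p-1}
\int_{\R^n}\int_{\R^N}|f(T_{\lambda,b}\,y)|^p\,w(y)\,dy\,db\\
&=C\,\lambda^{n(p-1)-A}\int_{\R^N}|f(z)|^p\min\{1,\lambda^{-k}|a(z)|\}\,dz,
\end{align*}
where $C$ does not depend on $\lambda$. Because $p=n+A$, the powers of $\lambda$
on the two sides are equal. Thus
\[
|f(0)|^p\le C\int_{\R^N}|f(z)|^p\min\{1,\lambda^{-k}|a(z)|\}\,dz
\qquad\text{for all }\lambda\ge1 .
\]
As $\lambda\to\infty$, the right side tends to $0$ by dominated convergence.
Hence $f(0)=0$. \qed

\begin{rem}
The two summands of $p_c(n,k)=n+A$ are the number of parameters $b$ and the
exponent in $\det T=\lambda^A$. The factor $\min\{1,|a|\}$ in $w$ is there only
for the endpoint. Without it, the same lines give
$|f(0)|^p\le C\lambda^{p-p_c(n,k)}\|f\|_p^p$ for $n+1<p<\infty$, which already
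implies the theorem of \cite{BS}.
\end{rem}

\section*{AI Declaration}
The argument and the text of this note were produced by Claude, an AI system.

\end{document}
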